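# Motives of elliptic curves and Jacobians with integer coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cao described the rational motives generated by an elliptic curve as modules over a $GL_2$-equivariant cycle algebra. Iwanari gave such a description for abelian schemes, also with rational coefficients. We prove the theorem with integer coefficients, for every elliptic curve and every Jacobian of a pointed curve over a regular base. No prime is inverted. For any abelian variety over a perfect field, we prove it after inverting an integer that depends only on the dimension. As an application, the derived category of representations of $GL_2$ over $\mathbb Z$ is a tensor retract of the category of motives of a non-CM elliptic curve over a subfield of $\mathbb C$.

## 1. Introduction

"Tensor" means symmetric monoidal. Stable categories are $\infty$-categories, and commutative algebras in them are $E_\infty$-algebras.

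Let $DM(S,R)$ be Voevodsky's category of motives over $S$ with coefficients in $R$, for the Nisnevich topology [CD, §11]. If $M(X)$ is dualizable, let $\langle X\rangle_R$ be the thick rigid tensor subcategory that it generates.

For a split reductive group $G$ over $\mathbb Z$, let $D^b(G)$ be the bounded derived category of representations on finite free $\mathbb Z$-modules. Put $\operatorname{Rep}(G)=\operatorname{Ind}D^b(G)$. For a commutative algebra $\mathcal A$ in $\operatorname{Rep}(G)$, let $\operatorname{Perf}_G(\mathcal A)$ be the category of compact $\mathcal A$-modules. The standard representation of $GL_N$ is $V$.

### Previous results

- Cao [Cao, §8] proved $\langle E\rangle_{\mathbb Q}\simeq\operatorname{Perf}_{GL_2}(\mathcal E_{ell})$ for a non-CM elliptic curve over a field of characteristic zero, where $\mathcal E_{ell}$ is a cycle algebra. For a curve with CM by $K$, he proved the analogue with group $\mathbb G_m^2$ and coefficients $K$.
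- Iwanari [I2, Theorem 3.2] proved the analogue with group $GL_{2g}$ and coefficients $\mathbb Q$ for abelian schemes over a smooth quasi-projective variety over a perfect field. His method also applies to Kimura-finite rational motives [I1].
- With integer coefficients, Spitzweck [Sp] proved the analogue for Tate motives, with group $\mathbb G_m$.

I know of no earlier result of this kind for an elliptic curve with coefficients not containing $\mathbb Q$. Cao and Iwanari use projectors in $\mathbb Q[\Sigma_n]$ for all $n$, so their constructions invert every prime. Without these projectors, an object of a tensor category need not have well-behaved Schur functors; see [To].

### New results

Let $S$ be a connected, separated, regular noetherian scheme of finite dimension. Let $C\to S$ be a smooth proper curve with geometrically connected fibres of genus $g\ge1$, with a section $o$ and Jacobian $J$.

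Put $U=C\setminus o$, and let $U^{(n)}$ be its $n$-th symmetric power over $S$. For a sequence $\lambda=(\lambda_1,\dots,\lambda_s)$ of nonnegative integers, write
$$|\lambda|=\textstyle\sum\lambda_i,\qquad U^{(\lambda)}=\prod_S U^{(\lambda_i)},\qquad \Lambda^\lambda=\bigotimes\Lambda^{\lambda_i},\qquad \Sigma_\lambda=\prod\Sigma_{\lambda_i}.$$

**Theorem A.** *There are a colimit-preserving tensor functor $F:\operatorname{Rep}(GL_{2g})\to DM(S,\mathbb Z)$ and a commutative algebra $\mathcal A$ in $\operatorname{Rep}(GL_{2g})$ with the following properties.*

1. *We have $F(V)[1]\simeq\operatorname{fib}(M(U)\to\mathbb Z)$, $F(\det)\simeq\mathbb Z(g)$, and*
$$M(J)\simeq\bigoplus_{n=0}^{2g}F(\Lambda^nV)[n].$$
2. *For every commutative ring $R$, the functor $F$ induces a tensor equivalence*
$$\operatorname{Perf}_{GL_{2g}}(\mathcal A\otimes R)\simeq\langle J\rangle_R .$$
*The category of all $\mathcal A\otimes R$-modules is equivalent to the localizing subcategory generated by $\langle J\rangle_R$.*
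3. *The algebra $\mathcal A$ is a cycle algebra, in the sense that*
$$R\mathrm{Hom}(\Lambda^\lambda V\otimes{\det}^{-j},\mathcal A)\simeq\pi_\lambda^*\,R\Gamma(U^{(\lambda)},\mathbb Z(gj))[|\lambda|]$$
*for all $\lambda$ and $j\in\mathbb Z$. The right side is the summand of the motivic cohomology complex cut out by the explicit integral idempotent $\pi_\lambda$ of §4.*

For $g=1$ this covers every elliptic curve over $S$, with or without CM, including in positive and mixed characteristic.

**Theorem B.** *Let $k$ be a perfect field.*

1. *Let $A/k$ be an abelian variety of dimension $a\ge1$, and let $R=\mathbb Z[1/(8a-1)!]$. There is a colimit-preserving tensor functor $F_A:\operatorname{Rep}(GL_{2a})\to DM(k,R)$ with $M(A)\simeq\bigoplus_nF_A(\Lambda^nV)[n]$. It induces a tensor equivalence $\operatorname{Perf}_{GL_{2a}}(\mathcal A_A)\simeq\langle A\rangle_R$ for a commutative algebra $\mathcal A_A$. One may instead take $R=\mathbb Z[1/m]$ whenever multiplication by $m\geq 1$ on $A$ factors through the Jacobian of a pointed curve.*
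2. *Let $E/k$ be an elliptic curve and $\mathcal O\subset\operatorname{End}_k(E)$ an imaginary quadratic order of discriminant $\delta$. Put $R=\mathcal O[1/\delta]$. Then $\langle E\rangle_R\simeq\operatorname{Perf}_{\mathbb G_m^2}(\mathcal A')$ for a commutative algebra $\mathcal A'$.*

The next result shows that the modular representation theory of $GL_2$ is really present in integral elliptic motives.

**Theorem C.** *Let $E$ be an elliptic curve over $k\subset\mathbb C$ with $\operatorname{End}(E_{\mathbb C})=\mathbb Z$. Then $F:D^b(GL_2)\to\langle E\rangle_{\mathbb Z}$ has an exact tensor left inverse. In particular, $\operatorname{Ext}^i_{GL_2}(W,W')$ is a direct summand of $\operatorname{Hom}(FW,FW'[i])$. The Balmer spectrum of $\langle E\rangle_{\mathbb Z}$ is not noetherian.*

**Scope.** For a non-CM elliptic curve, $\mathcal A\otimes\mathbb Q$ has the same cohomology as Cao's algebra, by adjunction and [Cao, §5]. We do not compare the two at the chain level. We do not address the vanishing conjectures needed for a motivic $t$-structure, nor general abelian schemes over a base of positive dimension.

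**Method and credit.** We follow Iwanari's plan of constructing a functor from $\operatorname{Rep}(GL_N)$ and applying Barr–Beck. The new step is the integral construction of the functor. We replace projectors by the smooth schemes $U^{(\lambda)}$, on which the required relations hold as equalities of finite correspondences. Riemann–Roch and highest weight theory then give the functor.

The splitting (4.1) is a form of the Steenrod–Dold splitting of symmetric products. Moonen and Polishchuk [MP] used related operators to grade the integral Chow groups of a Jacobian, and proved an analogue of Lemma 6.2 for multiplication maps. The sign twist in Proposition 4.2 is the classical Koszul duality between symmetric and exterior powers.

## 2. Two categorical lemmas

Both lemmas are standard. For the first, compare [Ao].

**Lemma 2.1.** *Let $\mathcal C$ be a small stable tensor category. Let $\mathcal W$ be a full additive tensor subcategory that generates $\mathcal C$ as a thick subcategory. Assume $\operatorname{Hom}(X,Y[i])=0$ for $X,Y\in\mathcal W$ and $i>0$. Then every additive tensor functor from $\mathcal W$ to a presentable stable tensor category extends uniquely to a colimit-preserving tensor functor on $\operatorname{Ind}\mathcal C$.*

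*Proof.* The category of additive functors $\mathcal W^{op}\to\mathrm{Sp}$, with Day convolution, has this universal property [HA, §§4.8.1–4.8.2]. Its representable objects are compact generators. The mapping spectra between them are connective, with the mapping spaces of $\mathcal W$ as underlying spaces. By hypothesis, the induced functor to $\operatorname{Ind}\mathcal C$ is an equivalence on these mapping spectra. Hence it is an equivalence. ∎

**Lemma 2.2.** *Let $F:\operatorname{Rep}(G)\to DM(S,R)$ be a colimit-preserving tensor functor, with right adjoint $F^r$. The category of $F^r(\mathbf 1)$-modules is tensor equivalent to the localizing subcategory generated by $F(D^b(G))$. Compact modules correspond to the thick subcategory generated by $F(D^b(G))$.*

*Proof.* The objects of $D^b(G)$ are dualizable and the unit of $DM(S,R)$ is compact. So $F$ preserves compact objects, and $F^r$ preserves colimits. The projection formula $F^r(X)\otimes W\simeq F^r(X\otimes FW)$ holds for dualizable $W$, hence for all $W$. On the stated localizing subcategory, $F^r$ is conservative. These three properties give the equivalence, by [MNN, Proposition 5.29]. The last assertion follows by taking compact objects. ∎

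## 3. Tensor functors out of $\operatorname{Rep}(GL_N)$

Let $\mathrm{Pol}$ be the exact tensor category of strict polynomial functors over $\mathbb Z$, of bounded degree and with finite free values. Let $I=\Lambda^1$. Let $\mathcal T\subset\mathrm{Pol}$ be the full subcategory of finite sums of the $\Lambda^\lambda$.

For a partition $\nu$, write $\ell(\nu)$ for its length and $\nu'$ for its transpose. Let $\Delta_\nu$ and $\nabla_\nu$ be the Weyl and Schur functors of highest weight $\nu$. We use the following standard facts over $\mathbb Z$; see [ABW], [Bo], [Ef, §§3–4] and [Ja, II.B].

**(P1)** The functor $I^{\otimes d}$ is projective, with endomorphism ring $\mathbb Z[\Sigma_d]$. There are no nonzero maps between functors of different degrees.

**(P2)** The functor $\Lambda^{\nu'}$ has a filtration whose quotients are $\Delta_\nu$, once, and various $\Delta_\mu$ with $\mu<\nu$ in the dominance order. The same holds with $\nabla$ in place of $\Delta$.

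**(P3)** Evaluation at $V=\mathbb Z^N$ kills $\Delta_\nu$ and $\nabla_\nu$ if $\ell(\nu)>N$. Otherwise it gives the Weyl and dual Weyl modules of $GL_N$.

**(P4)** The group $\operatorname{Ext}^i(\Delta_\nu,\nabla_\mu)$ vanishes unless $i=0$ and $\mu=\nu$. In that case it is $\mathbb Z$, generated by a map that is bijective on the $\nu$-weight space. This holds in $\mathrm{Pol}$, and also for $GL_N$ when $\ell(\nu),\ell(\mu)\le N$.

The next proposition is our integral substitute for [I1, Theorem 1.7].

**Proposition 3.1.** *Let $\mathcal D$ be a presentable stable tensor category, $\Phi:\mathcal T\to\mathcal D$ an additive tensor functor, and $N\ge1$. Suppose that $\Phi(\Lambda^n)=0$ for all $n>N$ and that $\Phi(\Lambda^N)$ is invertible. Then there is a unique colimit-preserving tensor functor $F:\operatorname{Rep}(GL_N)\to\mathcal D$ whose composite with evaluation at $V$ is $\Phi$.*

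*Proof.* *Step 1: stabilization.* Let $\mathcal K\subset D^b(\mathrm{Pol})$ be the thick subcategory generated by $\mathcal T$. By (P2) and (P4), there are no positive Ext groups between objects of $\mathcal T$. By Lemma 2.1, $\Phi$ extends uniquely to $\mathcal K$.

*Step 2: killing the higher exterior powers.* Let $\mathcal N\subset\mathcal K$ be the thick subcategory generated by the $\Lambda^\lambda$ having some part greater than $N$. It is a tensor ideal killed by $\Phi$. Thus $\Phi$ factors uniquely through the Verdier quotient $\mathcal K/\mathcal N$ as a tensor functor [NS, Theorem I.3.6].

We claim that evaluation $\mathcal K/\mathcal N\to D^b(GL_N)$ is fully faithful. Note that $\mu\le\nu$ implies $\ell(\mu)\ge\ell(\nu)$. By (P2) and induction on the dominance order:

- $\mathcal K$ is generated by the $\Delta_\nu$, and also by the $\nabla_\nu$;
- $\mathcal N$ is generated by the $\Delta_\nu$ with $\ell(\nu)>N$, and also by the $\nabla_\nu$ with $\ell(\nu)>N$.

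If $\ell(\nu)\le N$, then $\Delta_\nu$ is left orthogonal to $\mathcal N$ by (P4). Hence
$$\operatorname{Hom}_{\mathcal K/\mathcal N}(\Delta_\nu,\nabla_\mu[i])=\operatorname{Ext}^i_{\mathrm{Pol}}(\Delta_\nu,\nabla_\mu).$$
If also $\ell(\mu)\le N$, then (P3) and (P4) show that evaluation maps this group isomorphically onto the corresponding group for $GL_N$. These $\Delta_\nu$ generate $\mathcal K/\mathcal N$, and so do these $\nabla_\mu$. This proves the claim.

Therefore $\Phi$ extends uniquely to $\operatorname{Ind}\mathcal B$, where $\mathcal B\subset D^b(GL_N)$ is the thick subcategory generated by the $\Lambda^\lambda V$.

*Step 3: inverting the determinant.* We have
$$D^b(GL_N)=\bigcup_{j\ge0}\mathcal B\otimes{\det}^{-j}.\tag{3.1}$$
Indeed, every finitely generated representation is a quotient of one that is finite free over $\mathbb Z$. So $D^b(GL_N)$ is also the bounded derived category of all finitely generated representations. The increasing union in (3.1) is thick and contains every Weyl module. By induction on highest weights it contains every simple module in characteristic $p$, hence every finite representation. Finally, every finitely generated representation receives a map with finite kernel and cokernel from a sum of Weyl modules. This proves (3.1).

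The cyclic permutation of $\det^{\otimes3}$ is the identity. By [Ro, Corollary 2.22], the universal inversion of $\det$ in $\operatorname{Ind}\mathcal B$ is therefore the colimit, in presentable categories, of
$$\operatorname{Ind}\mathcal B\xrightarrow{\otimes\det}\operatorname{Ind}\mathcal B\xrightarrow{\otimes\det}\cdots.$$
By (3.1) this colimit is $\operatorname{Rep}(GL_N)$. Since $\Phi(\Lambda^N)$ is invertible, the proposition follows. ∎

## 4. Exterior powers as finite correspondences

Let $\mathrm{Cor}$ be the idempotent completion of the category of finite correspondences between smooth separated $S$-schemes of finite type. Its unit is $\mathbf 1=S$.

Since $S$ is regular, for schemes $X$ and $Y$ the group $\mathrm{Cor}(X,Y)$ is free on the integral closed subschemes of $X\times_SY$ that are finite and surjective over a component of $X$ [CD, §9.1]. In particular, all Hom groups in $\mathrm{Cor}$ are torsion-free. The construction of $DM$ provides a tensor functor $M$ from bounded complexes in $\mathrm{Cor}$ to $DM(S,\mathbb Z)$.

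The scheme $U^{(n)}$ is smooth over $S$. It represents relative effective Cartier divisors of degree $n$ on $C$ that are disjoint from $o$. For $d=|\lambda|$, the map $q_\lambda:U^d\to U^{(\lambda)}$ is finite and flat, and is generically Galois with group $\Sigma_\lambda$ [SGA4, XVII, §6.3].

**Lemma 4.1.** *For $T,Y\in\mathrm{Cor}$, composition with $q_\lambda$ gives a bijection*
$$\mathrm{Cor}(U^{(\lambda)}\otimes T,Y)\xrightarrow{\ \sim\ }\mathrm{Cor}(U^d\otimes T,Y)^{\Sigma_\lambda}.$$

*Proof.* We may assume that $T$ and $Y$ are schemes and that $T$ is connected. Let $K\subset K'$ be the function fields of $X=U^{(\lambda)}\times_ST$ and $X'=U^d\times_ST$.

The group $\mathrm{Cor}(X,Y)$ consists of the zero-cycles on $Y_K$ whose support has closure finite over $X$, and likewise for $X'$. Since $K'/K$ is Galois, pullback identifies zero-cycles on $Y_K$ with invariant zero-cycles on $Y_{K'}$. Since $X'\to X$ is faithfully flat, a cycle satisfies the finiteness condition if and only if its pullback does. ∎

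Thus $U^{(\lambda)}$ is the object of $\Sigma_\lambda$-coinvariants of $U^{\otimes d}$ in the additive category $\mathrm{Cor}$. This remains true after tensoring with any object.

Let $\epsilon:U\to\mathbf 1$ be the structure map. **Assume for now that we are given $z\in\mathrm{Cor}(\mathbf 1,U)$ with $\epsilon z=1$.** The idempotent $\pi=1-z\epsilon$ gives a splitting $U=\mathbf 1\oplus P$.

By Lemma 4.1, $\pi^{\otimes d}$ induces an idempotent $\pi_\lambda$ of $U^{(\lambda)}$. Let $P_\lambda$ be its image. Then $P_\lambda=\bigotimes_iP_{\lambda_i}$, and $q_\lambda:P^{\otimes d}\to P_\lambda$ again exhibits the $\Sigma_\lambda$-coinvariants. We have
$$U^{\otimes n}=\bigoplus_{j=0}^n\operatorname{Ind}_{\Sigma_j\times\Sigma_{n-j}}^{\Sigma_n}\big(P^{\otimes j}\otimes\mathbf 1^{\otimes (n-j)}\big).$$
Taking coinvariants gives
$$U^{(n)}=\bigoplus_{j=0}^nP_j.\tag{4.1}$$
Here $P_j\subset U^{(j)}$ is embedded by adding $z$ a total of $n-j$ times. Addition of divisors maps $P_j\otimes P_l$ to $P_{j+l}$. The map $+z:U^{(n-1)}\to U^{(n)}$ is split injective with complement $P_n$.

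**Proposition 4.2.** *There is an additive tensor functor $\Phi:\mathcal T\to DM(S,\mathbb Z)$ with $\Phi(\Lambda^\lambda)=M(P_\lambda)[-|\lambda|]$.*

*Proof.* We construct a tensor functor of ordinary categories from $\mathcal T$ to bounded complexes in $\mathrm{Cor}$, and compose it with $M$. Send $\Lambda^\lambda$ to $P_\lambda$, placed in cohomological degree $|\lambda|$.

Let $w_\lambda:I^{\otimes d}\to\Lambda^\lambda$ be the projection. Let $x\mapsto\bar x$ be the ring automorphism of $\mathbb Z[\Sigma_d]$ with $\bar\sigma=\operatorname{sgn}(\sigma)\sigma$. We first show that
$$w_\mu x=0\quad\Longrightarrow\quad q_\mu\bar x=0\ \text{ in }\mathrm{Cor}(P^{\otimes d},P_\mu).\tag{4.2}$$
Put $t=\sum_{\sigma\in\Sigma_\mu}\sigma$. The antisymmetrizer $\bar t$ factors through $w_\mu$. So $w_\mu x=0$ gives $\bar tx=0$ in $\mathbb Z[\Sigma_d]$ by (P1), that is, $t\bar x=0$. Then $|\Sigma_\mu|\,q_\mu\bar x=q_\mu t\bar x=0$. Torsion-freeness gives (4.2).

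Now let $\psi:\Lambda^\lambda\to\Lambda^\mu$ be a map, with $|\lambda|=|\mu|=d$. By (P1), $\psi w_\lambda=w_\mu x$ for some $x\in\mathbb Z[\Sigma_d]$. By (4.2), $q_\mu\bar x$ does not depend on the choice of $x$.

For $\sigma\in\Sigma_\lambda$ we have $w_\mu x(\bar\sigma-1)=0$. By (4.2) again, $q_\mu\bar x$ is $\Sigma_\lambda$-invariant. Hence there is a unique correspondence
$$\tilde\psi:P_\lambda\to P_\mu\qquad\text{with}\qquad\tilde\psi q_\lambda=q_\mu\bar x.$$
Uniqueness shows that $\psi\mapsto\tilde\psi$ respects identities, sums, composition and tensor products.

It remains to check the symmetry. The symmetry of $\Lambda^\lambda\otimes\Lambda^\mu$ is induced by a block permutation of sign $(-1)^{|\lambda||\mu|}$. It is therefore sent to $(-1)^{|\lambda||\mu|}$ times the symmetry of $P_\lambda\otimes P_\mu$. This is the symmetry for complexes in degrees $|\lambda|$ and $|\mu|$. ∎

## 5. Proof of Theorem A

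We use these properties of $DM$ from [CD]:

- equivalences can be detected Zariski-locally on $S$;
- a torsor under a vector bundle induces an equivalence of motives;
- for a closed immersion $Z\subset X$ of smooth $S$-schemes of codimension $c$, the cone of $M(X\setminus Z)\to M(X)$ is $M(Z)(c)[2c]$.

Let $u_n:U^{(n)}\to J$ be the Abel–Jacobi map $D\mapsto[D-no]$. Let $\kappa\in J(S)$ be the class of $\omega_{C/S}(-(2g-2)o)$.

**Lemma 5.1.** *For $n\ge2g$, the map $u_n$ is a torsor under a vector bundle on $J$. The map $u_{2g-1}$ has image $J\setminus\kappa$, and is a torsor under a vector bundle on this open subscheme.*

*Proof.* Let $L_n$ be the universal line bundle on $C\times_SJ$ of class $x+no$ over $x\in J$, trivialized along $o$. For $x\in J(T)$, the points of $U^{(n)}(T)$ over $x$ correspond bijectively to the sections $s$ of $L_n$ on $C_T$ with $s|_o=1$.

Consider the open subset of $J$ on which $H^1(C_x,L_n(-o))=0$. By cohomology and base change, over this open subset these sections form a torsor under the vector bundle $\mathrm{pr}_*L_n(-o)$.

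By Serre duality, this open subset is $J$ if $n\ge2g$, and is $J\setminus\kappa$ if $n=2g-1$. At a point of $\kappa$ we have $L_{2g-1}\cong\omega(o)$. Since $h^0(\omega(o))=g=h^0(\omega)$, every section vanishes at $o$. So the fibre of $u_{2g-1}$ there is empty. ∎

### The zero-cycle $z$

Put $S'=u_{2g}^{-1}(0)\times_Su_{2g+1}^{-1}(0)$. By Lemma 5.1, $h:S'\to S$ is a torsor under a vector bundle. Thus $h^*:DM(S,\mathbb Z)\to DM(S',\mathbb Z)$ is fully faithful, because its left adjoint satisfies $h_\sharp h^*X=M(S')\otimes X\simeq X$.

Over $S'$ there are tautological divisors $D_{2g}$ and $D_{2g+1}$ on $U$. Put
$$z=D_{2g+1}-D_{2g}.$$
Then Proposition 4.2 applies over $S'$. Each $M(P_\lambda)$ is a retract of $h^*M(U^{(\lambda)})$, so it lies in the essential image of $h^*$. Hence $\Phi$ and the idempotents $M(\pi_\lambda)$ descend to $S$. Equivalences between motives over $S$ can be checked after applying $h^*$, so in the next proposition we work over $S'$.

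**Proposition 5.2.** *We have $M(P_n)=0$ for $n>2g$, and*
$$M(P_{2g})\simeq\mathbb Z(g)[2g],\qquad M(J)\simeq\bigoplus_{n=0}^{2g}M(P_n).$$

*Proof.* Let $\zeta=M(u_1z):\mathbb Z\to M(J)$. Let $\zeta*$ be the endomorphism of $M(J)$ given by Pontryagin product with $\zeta$.

We claim that $\zeta*$ is the identity Zariski-locally on the base, and hence is an equivalence. Locally on the base, $D_{2g+1}$ and $D_{2g}+o$ are the divisors of sections $s_0,s_1$ of one line bundle on $C$. These sections are linearly independent on every fibre, since exactly one of them vanishes at $o$. So the divisor of $(1-t)s_0+ts_1$ is finite and flat over $\mathbb A^1$.

This divisor shows that $z$ and $o$ are $\mathbb A^1$-homotopic in $\mathrm{Cor}(\mathbf 1,C)$. The map $u_1$ extends to $C$ and sends $o$ to $0$. This proves the claim.

The Abel–Jacobi maps respect addition, so
$$M(u_n)\circ M(+z)=(\zeta*)\circ M(u_{n-1}).$$
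For $n\ge2g$, the map $M(u_n)$ is an equivalence by Lemma 5.1. Thus
$$M(P_n)=\operatorname{cone}M(+z)\simeq\operatorname{cone}M(u_{n-1}).$$
For $n>2g$ this is zero. For $n=2g$ it is the cone of $M(J\setminus\kappa)\to M(J)$, which is $\mathbb Z(g)[2g]$. The decomposition of $M(J)\simeq M(U^{(2g)})$ is (4.1). ∎

### End of the proof

By Propositions 5.2 and 3.1, $\Phi$ induces $F:\operatorname{Rep}(GL_{2g})\to DM(S,\mathbb Z)$, and (1) holds. Put $\mathcal A=F^r(\mathbf 1)$. Then (3) follows by adjunction from
$$F(\Lambda^\lambda V\otimes{\det}^{-j})\simeq M(P_\lambda)(-gj)[-|\lambda|].$$

In degree zero, $\Phi$ is the canonical functor on finite free $\mathbb Z$-modules. So $F$ restricts to the canonical functor on $D(\mathbb Z)$; that is, $F$ is $\mathbb Z$-linear. By the projection formula, the algebra that Lemma 2.2 attaches to $F\otimes R$ is $\mathcal A\otimes R$.

By Lemma 2.2 and (3.1), its compact modules form the thick subcategory of $DM(S,R)$ generated by the $F(\Lambda^\lambda V\otimes\det^{-j})$. This subcategory is closed under tensor products and duals. By (1) it contains $M(J)$, which is therefore dualizable. Also by (1), each of its generators lies in $\langle J\rangle_R$. So it equals $\langle J\rangle_R$, which proves (2). ∎

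## 6. Proof of Theorem B

Let $S=\operatorname{Spec}k$ with $k$ perfect, and let $R$ be a domain of characteristic zero. Motives in this section have coefficients in $R$.

The scheme $S'$ is an affine space, and we choose $z$ from a rational point of it. Then $\zeta*$ is the identity. So for every $n\ge j$, the restriction of $M(u_n)$ to the summand $M(P_j)$ of (4.1) is $M(u_j)|_{M(P_j)}$.

### Symmetric powers of endomorphisms

Since $R$ is flat over $\mathbb Z$, Lemma 4.1 holds in $\mathrm{Cor}\otimes R$. For a finite sum $X$ of copies of $P$, the coinvariants $\operatorname{Sym}^nX=(X^{\otimes n})_{\Sigma_n}$ therefore exist and are preserved by tensor products. They are functorial in $X$, and
$$\operatorname{Sym}^n(X\oplus X')=\bigoplus_{i+j=n}\operatorname{Sym}^iX\otimes\operatorname{Sym}^jX'.$$

The functor $\operatorname{Sym}^n$ preserves $\mathbb A^1$-homotopies. Indeed, given $X\otimes\mathbb A^1\to X'$, take its $n$-th tensor power, restrict along the diagonal $\mathbb A^1\to\mathbb A^n$, and pass to coinvariants.

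The group $\mathrm{Cor}(U,U)$ is the group completion of $\coprod_nU^{(n)}(U)$. Degree and the Abel–Jacobi map give a homomorphism
$$\mathrm{cl}:\mathrm{Cor}(U,U)\to\mathbb Z\oplus J(U).$$
Correspondences with the same class are homotopic. To see this, add a common effective correspondence so that both become effective of degree $n\ge2g$. They are then two lifts of one map $U\to J$ to the torsor $U^{(n)}$, and a straight line joins them.

Let $f\in\operatorname{End}(J)$. Since $U$ is affine, $fu_1$ lifts to a morphism $\alpha_f:U\to U^{(2g)}$. Let $\phi_f\in\mathrm{Cor}(U,U)$ be the associated correspondence, and put $\theta_f=\pi\phi_f\pi\in\operatorname{End}(P)$.

Postcomposition with $\phi_f$ acts on classes by $(n,x)\mapsto(2gn,fx)$. Postcomposition with $\pi$ acts by $(n,x)\mapsto(0,x)$. Both statements can be checked at a geometric generic point of the source, where a correspondence is a sum of points.

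Hence $\mathrm{cl}(\theta_f)=(0,fu_1)$ and $\mathrm{cl}(\theta_f\theta_{f'})=(0,ff'u_1)$. So $f\mapsto\theta_f$ induces a ring homomorphism
$$\operatorname{End}(J)\otimes R\longrightarrow(\operatorname{End}(P)\otimes R)/\text{homotopy}.$$
For $f\in\operatorname{End}(J)\otimes R$, choose a representative $\theta_f$ of its image and put
$$s_n(f)=M(\operatorname{Sym}^n\theta_f)\in\operatorname{End}M(P_n).$$
This is well defined and multiplicative in $f$. It satisfies $s_n(c)=c^n$ for $c\in R$.

Let $\operatorname{tr}:\operatorname{End}(J)\otimes R\to R$ be the linear extension of the usual trace on the Tate module.

**Proposition 6.1.** *Let $e\in\operatorname{End}(J)\otimes R$ be an idempotent of trace $N\ge1$. There is a $\mathbb Z$-linear colimit-preserving tensor functor $F_e:\operatorname{Rep}(GL_N)\to DM(k,R)$ with $F_e(\Lambda^nV)[n]\simeq\operatorname{im}s_n(e)$ for all $n$.*

*Proof.* Put $X_n=\operatorname{im}s_n(e)$ and $Y_n=\operatorname{im}s_n(1-e)$.

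Since $\theta_e^{\otimes d}$ commutes with $\Sigma_d$, it induces a tensor endomorphism of the functor to complexes constructed in Proposition 4.2, and hence of $\Phi$. Let $\Phi_e$ be the colimit of $\Phi\to\Phi\to\cdots$ along this endomorphism.

Filtered colimits of lax tensor functors are computed pointwise [HA, 3.2.3.1], and the tensor product commutes with them. So $\Phi_e$ is an additive tensor functor. Since $s_n(e)$ is idempotent, $\Phi_e(\Lambda^n)=X_n[-n]$.

Consider the maps $P\to P\oplus P$ and $P\oplus P\to P$ with components $\theta_e,\theta_{1-e}$. Their two composites are homotopic to $\mathrm{id}_P$ and to $\operatorname{diag}(\theta_e,\theta_{1-e})$. Applying $\operatorname{Sym}^n$ gives
$$M(P_n)\simeq\bigoplus_{i+j=n}X_i\otimes Y_j.\tag{6.1}$$

For $n=2g$ the left side is $R(g)[2g]$, whose endomorphism ring is the domain $R$. So exactly one summand $X_{N'}\otimes Y_{2g-N'}$ is nonzero, and both of its factors are invertible. For $i>N'$, the object $X_i\otimes Y_{2g-N'}$ is a summand of $M(P_{i+2g-N'})=0$. Thus $X_i=0$.

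If $N'\ge1$, Proposition 3.1 gives the required functor on $\operatorname{Rep}(GL_{N'})$, so $X_1[-1]$ has categorical dimension $N'$. This dimension formula also holds if $N'=0$, since then $X_1=0$.

On the other hand, this dimension is the trace of $s_1(e)$ on $M(P)[-1]$. For $f\in\operatorname{End}(J)$, the trace of $s_1(f)$ on $M(P)[-1]$ is $\operatorname{tr}f$, as $\ell$-adic realization shows. By linearity, $N'=\operatorname{tr}e=N$. ∎

### The CM case

Take $C=J=E$ and $R=\mathcal O[1/\delta]$. Then $\mathcal O\otimes R\cong R\times R$, and its two primitive idempotents $e$ and $1-e$ have trace $1$.

The category $\operatorname{Rep}(\mathbb G_m^2)$ of bigraded complexes is $\operatorname{Rep}(\mathbb G_m)\otimes_{D(\mathbb Z)}\operatorname{Rep}(\mathbb G_m)$. So $F_e$ and $F_{1-e}$ combine to give a tensor functor $\operatorname{Rep}(\mathbb G_m^2)\to DM(k,R)$. By (6.1),
$$M(E)\simeq R\oplus X_1\oplus Y_1\oplus(X_1\otimes Y_1).$$
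Hence the images of the characters generate $\langle E\rangle_R$. Lemma 2.2 gives Theorem B(2).

### Abelian varieties

**Lemma 6.2.** *Let $f\in\operatorname{End}(J)$. The component $M(P_j)\to M(P_l)$ of $M(f)$ is zero for $l<j$ and equals $s_j(f)$ for $l=j$.*

*Proof.* Using (4.1), write $\alpha_f|_P=\sum_l\alpha_l$ with $\alpha_l:P\to P_l$.

The projection $U^{(2g)}\to P_0$ is the structure map, so $\alpha_0=\epsilon|_P=0$. The projection $U^{(2g)}\to P_1$ is $\pi\partial$, where $\partial\in\mathrm{Cor}(U^{(2g)},U)$ is the universal divisor. This follows from $\partial q_{2g}=\sum_i\mathrm{pr}_i$. Since $\partial\alpha_f=\phi_f$, we get $\alpha_1=\theta_f$.

The symmetric map $(x_1,\dots,x_j)\mapsto\sum_i\alpha_f(x_i)$ induces $\beta:U^{(j)}\to U^{(2gj)}$ with $u_{2gj}\beta=fu_j$. On $P^{\otimes j}$, the map $\beta q_j$ is the sum of the maps $\alpha_{l_1}\otimes\dots\otimes\alpha_{l_j}$ followed by addition, with all $l_i\ge1$.

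Such a term lands in $P_{l_1+\dots+l_j}$. So there is no component in $P_l$ for $l<j$, and the component in $P_j$ is $q_j\theta_f^{\otimes j}$. ∎

Suppose that $i:A\to J$ and $r:J\to A$ are homomorphisms with $ri=[m]$. Let $R=\mathbb Z[1/m]$. Then $e=ir/m$ is an idempotent of trace $2a$. We show that
$$M(A)\simeq\bigoplus_j\operatorname{im}s_j(e).\tag{6.2}$$

Let $m_J$ and $m_A$ be the endomorphisms of $M(J)$ and $M(A)$ induced by $[m]$. By Lemma 6.2, $m_J$ is annihilated by $Q(t)=\prod_{j=0}^{2g}(t-m^j)$.

The map $[m]$ on $A$ is finite and flat of degree $m^{2a}$, so its transpose divided by $m^{2a}$ is a right inverse of $m_A$. Since $m_A=M(r)M(i)$, the map $M(r)$ is split surjective. From $Q(m_A)M(r)=M(r)Q(m_J)=0$ we get $Q(m_A)=0$. As $Q(0)\in R^\times$, both $m_A$ and $m_J$ are invertible.

Thus $M(A)$ is the image of the idempotent
$$\eta=M(i)\,m_A^{-1}M(r)=m_J^{-1}M(ir).$$
By Lemma 6.2, $\eta$ is triangular, with diagonal part $\eta_0=\bigoplus_jm^{-j}s_j(ir)=\bigoplus_js_j(e)$.

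The endomorphism $v=\eta\eta_0+(1-\eta)(1-\eta_0)$ is triangular with identity diagonal, so it is invertible. It satisfies $\eta v=v\eta_0$. This proves (6.2).

Take $F_A=F_e$. By (6.2), $M(A)\simeq\bigoplus_nF_A(\Lambda^nV)[n]$. The argument at the end of §5 gives $\langle A\rangle_R\simeq\operatorname{Perf}_{GL_{2a}}(F_A^r\mathbf 1)$.

It remains to find a suitable $m$; this argument is classical. By Zarhin's trick, $B=(A\times A^\vee)^4$ has a principal polarization over $k$. Let $b=8a$ be its dimension and $\Theta$ the $\ell$-adic class of the polarization. Then $2\Theta$ is the class of an ample line bundle $L$ defined over $k$.

Bertini's theorem provides smooth hypersurface sections through a given rational point in every sufficiently large degree ([KA] for infinite fields, [Po] for finite fields). Apply it $b-1$ times, using tensor powers of $L$ whose exponents are powers of $2$. We obtain a smooth geometrically connected curve $C\subset B$ through $0$, of class $2^t\Theta^{b-1}$ for some $t$.

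Let $r:J\to B$ be the induced homomorphism, and let $i:B\to J$ be its dual under the principal polarizations. The endomorphism $ri$ compares the form $(x,y)\mapsto\int_Cxy$ on $H^1(B_{\bar k},\mathbb Q_\ell)$ with the form given by the polarization. Write $\Theta=\sum x_jy_j$ in a symplectic basis. Then
$$\int_Bx_jy_l\,\Theta^{b-1}=(b-1)!\,\delta_{jl},\qquad\int_Bx_jx_l\,\Theta^{b-1}=\int_By_jy_l\,\Theta^{b-1}=0.$$
So, after changing the sign of $i$ if necessary, $ri=[2^t(b-1)!]$. Since $A$ is a direct factor of $B$, we may take $m=2^t(8a-1)!$. Then $\mathbb Z[1/m]=\mathbb Z[1/(8a-1)!]$, which proves Theorem B(1). ∎

## 7. Proof of Theorem C

**The left inverse.** Put $M_1=F(V)[1]$, so that $M(E)\simeq\mathbb Z\oplus M_1\oplus\mathbb Z(1)[2]$. Let $\mathcal W\subset\langle E\rangle_{\mathbb Z}$ be the full subcategory of finite sums of the objects $M_1^{\otimes n}(j)[2j]$, for $n\ge0$ and $j\in\mathbb Z$.

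These objects generate $\langle E\rangle_{\mathbb Z}$ as a thick subcategory. They are integral Chow motives. So they satisfy the vanishing hypothesis of Lemma 2.1, and homotopy classes of maps between them are Chow correspondences [MVW, Lectures 19–20].

Singular homology gives a tensor functor from $\mathcal W$ to graded integral Hodge structures. Identify $H_1(E(\mathbb C),\mathbb Z)$ with $V$. The Mumford–Tate group of $E_{\mathbb C}$ is $GL_2$. Hence the category of representations of $GL_2$ on lattices embeds fully faithfully in integral Hodge structures.

Homology therefore lifts to an additive tensor functor $\mathcal W\to D^b(GL_2)$. It takes $M_1^{\otimes n}(j)[2j]$ to $(V^{\otimes n}\otimes\det^j)[n+2j]$. By Lemma 2.1 it extends to an exact tensor functor
$$\rho:\langle E\rangle_{\mathbb Z}\to D^b(GL_2).$$

The functor $\Psi=\rho\Phi$ takes values in the ordinary category of representations on lattices. We have $\Psi(I)=V$, the lattice $\Psi(\Lambda^2)$ has rank one, and $\Psi(\Lambda^n)=0$ for $n>2$.

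Let $\tau$ be the transposition. The endomorphism $1-\tau$ factors as
$$V^{\otimes2}\xrightarrow{\Psi(w_2)}\Psi(\Lambda^2)\longrightarrow V^{\otimes2}.$$
Its image is a saturated sublattice of rank one. So the second map is an isomorphism onto this image, and $\Psi(w_2)$ identifies with the projection $V^{\otimes2}\to\Lambda^2V$.

Thus every $\Psi(w_\lambda)$ identifies with the projection $V^{\otimes d}\to\Lambda^\lambda V$. The relations $\psi w_\lambda=w_\mu x$ then show that $\Psi$ is evaluation at $V$, as a tensor functor. By the uniqueness in Proposition 3.1, $\rho F\simeq\mathrm{id}$.

**The spectrum.** Fix a prime $p$, and let $W_r=\operatorname{Sym}^{p^r-1}(V)/p$. Let $\mathcal I_r\subset\langle E\rangle_{\mathbb Z}$ be the thick tensor ideal generated by $F(W_r)$.

Let $Z_r$ be the $r$-th Frobenius twist of $W_1$. Multiplication of polynomials gives $W_r\otimes_{\mathbb F_p}Z_r\cong W_{r+1}$. Hence $W_r\otimes^L_{\mathbb Z}Z_r\simeq W_{r+1}\oplus W_{r+1}[1]$, and so $\mathcal I_{r+1}\subset\mathcal I_r$.

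To see that the inclusion is strict, let $\mathbb F$ be the field with $q=p^{r+1}$ elements. Let $\Gamma\subset GL_2(\mathbb F)$ be the upper unitriangular subgroup. The motives $X$ for which $\rho(X)\otimes^L_{\mathbb Z}\mathbb F$ is a perfect complex of $\mathbb F[\Gamma]$-modules form a thick tensor ideal. For $X=F(W_s)$ this complex is the sum of $\operatorname{Sym}^{p^s-1}(\mathbb F^2)$ and its shift.

The module $\operatorname{Sym}^{q-1}(\mathbb F^2)$ is free over $\mathbb F[\Gamma]$, because the polynomials $(y+cx)^{q-1}$, for $c\in\mathbb F$, form an $\mathbb F$-basis. So the ideal contains $F(W_{r+1})$.

The module $\operatorname{Sym}^{p^r-1}(\mathbb F^2)$ has dimension $p^r<|\Gamma|$, so it is not free. It is then not perfect, since $\mathbb F[\Gamma]$ is an artinian local ring. So the ideal does not contain $F(W_r)$.

Thus $\mathcal I_1\supsetneq\mathcal I_2\supsetneq\cdots$. In a rigid category, thick tensor ideals are radical and hence are determined by their supports [Ba]. The closed sets $\operatorname{supp}F(W_r)$ therefore form an infinite strictly decreasing chain. ∎
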